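\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\lr}{\le_{\mathrm{lr}}}

\title{On the finite-sample coverage of the Dirichlet process posterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Dirichlet process credible bounds for the sum or difference of two population means are confidence bounds at all sample sizes and under all distributions, provided each base measure puts unit mass at the unfavourable end of the range. Unit mass is the least possible, and the resulting intervals agree to first order with those of the Bernstein-von Mises theorem. This gives a Bayesian solution to the nonparametric Behrens-Fisher problem. The result extends to any number of samples if all but one are binary, and it settles the conjectured validity of melded intervals for binomial probabilities. The proof represents each sample exactly by a random chain of B-splines and interleaves two such chains by an explicit rule.
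\end{abstract}

\section{Results}

For $j=1,2$, let $Z_{j,1},\ldots,Z_{j,n_j}$ be independent observations from a distribution $P_{0,j}$ on a measurable space $\X_j$, with empirical distribution $\PP_j$. The two samples are independent, and $Z$ denotes all the observations. If the two distributions receive independent Dirichlet process priors with base measures $\nu_1$ and $\nu_2$, then under the posterior distribution $\Pi(\cdot\mid Z)$ they are independent with $P_j\sim\DP(\nu_j+n_j\PP_j)$; see \cite{Ferguson} or Chapter~4 of \cite{GvdV}. We write $Pg=\int g\,dP$, and $\Pr$ for probability under the true distributions.

The usual frequentist justification for this posterior is the Bernstein-von Mises theorem \cite{Lo,James}, which Ray and van der Vaart \cite{RvdV21} strengthened to convergence of Laplace transforms, uniformly over classes of functions. It implies that credible intervals for linear functionals have the right coverage in the limit. It gives no guarantee at a given sample size, and for skewed distributions the coverage can be far below the nominal level. Our main result shows that, for a suitable base measure, no limit is needed.

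\begin{theorem}\label{thm:main}
For $j=1,2$, let $g_j:\X_j\to[0,\infty)$ be measurable with $\mu_j=P_{0,j}g_j<\infty$. Suppose that $\nu_j$ has total mass at least $1$ and is concentrated on $\{g_j=0\}$. Then, for all $n_1,n_2\ge1$ and $\alpha\in[0,1]$,
\begin{equation}\label{eq:main}
\Pr\Bigl(\Pi\bigl(P_1g_1+P_2g_2\le\mu_1+\mu_2\mid Z\bigr)\le\alpha\Bigr)\le\alpha.
\end{equation}
\end{theorem}

Thus the posterior probability of a one-sided hypothesis is a valid $p$-value, and the posterior $\alpha$-quantile is a lower confidence bound of level $1-\alpha$. The functions $g_j$ need not be bounded above or have finite variance, and the sample sizes may be arbitrarily unbalanced.

The case $g_2=0$ concerns a single sample. For an indicator function $g_1$ it is the bound of Clopper and Pearson \cite{CP}. For general $g_1$ it was conjectured by Gaffke \cite{Gaffke} (see also \cite{LMT}) and recently proved by Vlassis and Thomas \cite{VT}. Non-asymptotic bounds on the tails of the one-sample posterior are given in \cite{BMNTV}.

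The contribution of Theorem~\ref{thm:main} is the second sample. To our knowledge this was open even for two indicator functions, where the credible bound is the \emph{melded} confidence limit of Fay, Proschan and Brittain \cite{FPB}. They conjectured its validity on numerical evidence; see also \cite{FH}. For the hypothesis that two binomial probabilities are equal, the posterior probability is the $p$-value of Fisher's exact test \cite{Altham}, but this identity does not cover other values of their difference.

Validity for a sum does not follow formally from validity for its terms. For example, let $X_1,\ldots,X_k$ be independent exponential variables with means $\theta_j=1$. Under the scale-invariant prior, $\theta_j$ has the posterior law of $X_j/E_j$, with $E_j$ standard exponential, and its credible bounds have exact coverage. Yet the posterior probability of $\sum_j\theta_j\le k$ tends to zero in probability as $k\to\infty$, because $X_j/E_j$ has infinite mean.

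Two-sided intervals are obtained by using one prior for each endpoint. Suppose that $g_1$ and $g_2$ attain their minimum and maximum, and consider $\theta=P_1g_1-P_2g_2$, with true value $\theta_0$. Let $\underline\Pi$ be the posterior when $\nu_1$ is a unit mass at a minimizer of $g_1$ and $\nu_2$ is a unit mass at a maximizer of $g_2$. Let $\overline\Pi$ be the posterior with minimizer and maximizer interchanged. For $0<\alpha<1$, set
$$\underline\theta=\inf\{t:\underline\Pi(\theta\le t\mid Z)\ge\alpha/2\},\qquad
\overline\theta=\sup\{t:\overline\Pi(\theta\ge t\mid Z)\ge\alpha/2\}.$$

\begin{corollary}\label{cor:interval}
For all $n_1,n_2$, $P_{0,1}$ and $P_{0,2}$, we have $\Pr(\underline\theta\le\theta_0\le\overline\theta)\ge1-\alpha$. If moreover $g_j$ has variance $\sigma_j^2>0$ under $P_{0,j}$, for $j=1,2$, then as $n_1\wedge n_2\to\infty$ the two endpoints equal
$$\PP_1g_1-\PP_2g_2\mp\bigl(z_{\alpha/2}+o_P(1)\bigr)\sqrt{\sigma_1^2/n_1+\sigma_2^2/n_2},$$
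where $z_{\alpha/2}$ is the upper $\alpha/2$-quantile of the standard normal distribution.
\end{corollary}

This solves the nonparametric Behrens-Fisher problem for variables with a known range, and covers the average treatment effect in a randomized trial with two arms. The interval is the smallest one containing the equal-tailed credible intervals of all Dirichlet process priors with base measures of mass at most one, a robust Bayesian summary in the spirit of \cite{Walley}. Intervals that are both valid and asymptotically efficient can also be built by explicit finite-sample corrections, as in \cite{RW} for one sample. The point here is that the posterior quantiles require no such correction.

Posterior probabilities of general hypotheses can be systematically misleading \cite{BMF}. The next corollary shows that this does not happen for convex hypotheses, if one takes the smallest posterior probability over the location of the prior mass.

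\begin{corollary}\label{cor:convex}
Let $f_j:\X_j\to\RR^{d_j}$ be measurable with compact range. Let $C\subset\RR^{d_1+d_2}$ be an open or closed convex set that does not contain $(P_{0,1}f_1,P_{0,2}f_2)$. Write $\Pi_{z_1,z_2}$ for the posterior with $\nu_j=\delta_{z_j}$. Then, for all $n_1,n_2$ and $\alpha\in[0,1]$, the event
$$\inf_{z_1,z_2}\Pi_{z_1,z_2}\bigl((P_1f_1,P_2f_2)\in C\mid Z\bigr)\ge1-\alpha$$
has outer probability at most $\alpha$.
\end{corollary}

\begin{remark}
Unit prior mass cannot be reduced. Take $g_2=0$ and $g_1=1_A$, with $p=P_{0,1}(A)\in(0,1)$, and let $\nu_1$ have mass $M$. With probability $p^{n_1}$ all observations of the first sample fall in $A$, and the posterior probability in \eqref{eq:main} is then $\Pr(\Beta(n_1,M)\le p)$. This equals $p^{n_1}$ if $M=1$, giving equality in \eqref{eq:main}. It is strictly smaller if $M<1$, so that \eqref{eq:main} fails. A known lower bound on the $g_j$ is also needed, by \cite{BS}.
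\end{remark}

\begin{remark}
The observations within a sample need not be identically distributed. The proof uses only that the variables $g_j(Z_{j,i})$ are independent and nonnegative with mean $\mu_j$.
\end{remark}

\subsection*{The case of more than two samples}

We now consider $k\ge2$ independent samples with independent Dirichlet process priors. The first sample remains arbitrary, while the others enter through the probability of a single set. Call a strictly increasing function $\phi:(0,1)\to\RR$ \emph{admissible} if $s\mapsto\phi(1-e^{-s})$ is concave on $(0,\infty)$, and put $\phi(0)=\phi(0+)\ge-\infty$. Examples are positive multiples of $p$, $\log p$, $-\log(1-p)$ and $\log(p/(1-p))$.

\begin{theorem}\label{thm:many}
Let $g_1$ and $\nu_1$ be as in Theorem~\ref{thm:main}. For $j=2,\ldots,k$, let $\phi_j$ be admissible and let $A_j\subset\X_j$ be measurable with $p_j=P_{0,j}(A_j)\in(0,1)$. Suppose that $\nu_j$ has total mass at least $1$ and $\nu_j(A_j)=0$. Then, for all sample sizes and $\alpha\in[0,1]$,
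$$\Pr\Bigl(\Pi\Bigl(P_1g_1+\sum_{j=2}^k\phi_j\bigl(P_j(A_j)\bigr)\le\mu_1+\sum_{j=2}^k\phi_j(p_j)\Bigm| Z\Bigr)\le\alpha\Bigr)\le\alpha.$$
\end{theorem}

Take $g_1=0$ and replace some of the sets $A_j$ by their complements. The theorem then gives the validity of the melded intervals of \cite{FPB} for the risk difference, the relative risk and the odds ratio, and for any linear combination of any number of binomial probabilities.

This includes a special case of the causal model of \cite{RvdV20}, which motivated \cite{RvdV21}. Suppose that treatment and outcome are binary and the covariate takes finitely many values. Given the covariates and treatments, the treatment effect averaged over the observed covariates is a linear combination of binomial probabilities. Its credible bounds are therefore valid whatever the propensity score.

We have not proved \eqref{eq:main} for three or more samples with general functions $g_j$. The obstacle is described at the end of Section~\ref{sec:many}.

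\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $K$ be a finite multiset of real numbers, called \emph{knots}, and let $|K|$ be their number. Let $G_K$ be the distribution function of $\sum_{z\in K}zD_z$, where $(D_z)$ is uniformly distributed on the unit simplex. Let $M_K$ be its density, with $M_K=0$ if all knots coincide. We write $K,z$ for $K$ with one further knot $z$. If $\nu_j$ has mass one, then the posterior distribution function of $P_jg_j$ is $G_{X_j,0}$, where $X_j=(g_j(Z_{j,i}):i\le n_j)$.

For nonnegative functions $f$ and $g$, we write $f\lr g$ if $f(s)g(t)\ge f(t)g(s)$ for all $s<t$ outside a null set. We use the following facts, which are proved in Lemma~\ref{lem:facts}. At every $s$ that is not one of the knots involved,
\begin{align}
G_K(s)&=G_{K,z}(s)+\frac{z-s}{|K|}\,M_{K,z}(s),\label{eq:remove}\\
G_{W,z}(s)-G_{W,z'}(s)&=\frac{z'-z}{|W|+1}\,M_{W,z,z'}(s).\label{eq:exchange}
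\end{align}
Furthermore,
\begin{equation}\label{eq:lr}
M_{W,z}\lr M_{W,z'}\qquad\text{if }z\le z'.
\end{equation}

The proof has two parts. We first write the law of each sample as a mixture of laws on totally ordered sets. We then show that the product of two such laws is controlled by a random monotone path through the product of the two sets.

Fix numbers $y_i<\mu<y_i'$, for $i=1,\ldots,n$. A \emph{chain} is a sequence $x^0\le x^1\le\cdots\le x^n$ in $\RR^n$ that starts at $x^0=(y_1,\ldots,y_n)$ and raises the coordinates from $y_i$ to $y_i'$ one at a time, in some order. If step $k$ raises coordinate $i$, its knots are defined as
$$K_k=(x^{k-1},y_i')=(x^k,y_i).$$
We also set $K_0=(x^0,\mu-1)$ and $K_{n+1}=(x^n,\mu+1)$. For $0\le k\le n$, the set $K_k$ then consists of $x^k$ and a knot below $\mu$, while $K_{k+1}$ consists of $x^k$ and a knot above $\mu$. Hence
$$1=G_{K_0}(\mu)\ge G_{K_1}(\mu)\ge\cdots\ge G_{K_{n+1}}(\mu)=0.$$
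The \emph{law of the chain} is the law of $x^L$, where $\Pr(L\ge k)=G_{K_k}(\mu)$.

The reduction to two-point variables, and the insertion of one variable at a time into a random chain, are ideas of Vlassis and Thomas \cite{VT}, who use them to obtain a stochastic domination. Letting the extra knot change from step to step gives an identity instead, and we need this for two samples.

\begin{lemma}\label{lem:chain}
Let $X_1,\ldots,X_n$ be independent with $X_i\in\{y_i,y_i'\}$ and $\E X_i=\mu$. Then the law of $(X_1,\ldots,X_n)$ is a mixture of laws of chains.
\end{lemma}

\begin{proof}
For $n=1$ this holds because $G_{y_1,y_1'}(\mu)=(\mu-y_1)/(y_1'-y_1)=\Pr(X_1=y_1')$.

For the induction step, fix a chain for $n$ variables. Consider a further variable with values $y<\mu<y'$, which equals $y'$ with probability $p=(\mu-y)/(y'-y)$. It suffices to show that the product of the law of the chain and the law of this variable is a mixture of laws of chains for $n+1$ variables.

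No knot equals $\mu$. With $G(K)=G_K(\mu)$ and $m(K)=M_K(\mu)/(|K|-1)$, equations \eqref{eq:remove} and \eqref{eq:exchange} become
\begin{equation}\label{eq:atmu}
G(K)=G(K,z)+(z-\mu)\,m(K,z),\qquad G(W,z)-G(W,z')=(z'-z)\,m(W,z,z').
\end{equation}
Define
$$\lambda_k=p\,\frac{m(K_k,y)}{m(K_k,y,y')},\qquad k=0,\ldots,n+1.$$
The denominator is positive, as $y<\mu<y'$. By \eqref{eq:atmu},
\begin{equation}\label{eq:marginal}
\lambda_kG(K_k,y')+(1-\lambda_k)G(K_k,y)=G(K_k,y)-(\mu-y)\,m(K_k,y)=G(K_k).
\end{equation}
We have $\lambda_0=0$, since $m(K_0,y)=0$. We have $\lambda_{n+1}=1$ by \eqref{eq:marginal}, since $G(K_{n+1})=G(K_{n+1},y')=0<G(K_{n+1},y)$. Differentiating \eqref{eq:remove} gives
$$(n+2)M_{K_k,y}(\mu)=(n+1)M_{K_k,y,y'}(\mu)+(y'-\mu)M'_{K_k,y,y'}(\mu).$$
So $\lambda_k$ is an increasing affine function of $(\log M_{K_k,y,y'})'(\mu)$, which is nondecreasing in $k$ by \eqref{eq:lr}. Thus $0=\lambda_0\le\cdots\le\lambda_{n+1}=1$.

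Let $J\in\{0,\ldots,n\}$ be random with $\Pr(J<k)=\lambda_k$. Form a new chain by raising the new coordinate after $J$ of the old steps. In the new chain, old step $k$ has knots $(K_k,y')$ if $J<k$ and $(K_k,y)$ otherwise. The new step has knots $(x^J,y,y')$. Draw a vector from the law of this chain, averaged over $J$. By \eqref{eq:marginal}, old step $k$ has been carried out with probability $G(K_k)$. So the first $n$ coordinates have the law of the original chain.

The probability of drawing $(x^k,y')$ is
\begin{align}
&\lambda_k\bigl[G(K_k,y')-G(K_{k+1},y')\bigr]+(\lambda_{k+1}-\lambda_k)\bigl[G(x^k,y,y')-G(K_{k+1},y')\bigr]\nonumber\\
&\qquad=\lambda_k\bigl[G(K_k,y')-G(x^k,y,y')\bigr]-\lambda_{k+1}\bigl[G(K_{k+1},y')-G(x^k,y,y')\bigr].\label{eq:mass}
\end{align}
For $l\in\{k,k+1\}$ we have $K_l=(x^k,z)$ for some $z$. Then \eqref{eq:atmu} gives
\begin{align*}
\lambda_l\bigl[G(K_l,y')-G(x^k,y,y')\bigr]&=\lambda_l(y-z)\,m(K_l,y,y')\\
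&=p(y-z)\,m(K_l,y)=p\bigl[G(K_l)-G(x^k,y)\bigr].
\end{align*}
Hence \eqref{eq:mass} equals $p\,[G(K_k)-G(K_{k+1})]$. The new coordinate is therefore independent of the others and equals $y'$ with probability $p$.
\end{proof}

The next definition lists the properties of a chain that we shall use. The $F_k$ are posterior distribution functions, centred at the true value. The $\hat F_k$ determine the law of the data.

\begin{definition*}
A \emph{ladder} of length $n$ consists of distribution functions $F_0,\ldots,F_n$ and $\hat F_1\ge\cdots\ge\hat F_n$, probability densities $u_1\lr\cdots\lr u_n$, and numbers $a_k>b_k\ge0$, with $F_0(0)=1$ and, for $k=1,\ldots,n$:
\begin{itemize}
\item[(i)] $F_{k-1}=\hat F_k+a_ku_k$ and $F_k=\hat F_k+b_ku_k$, almost everywhere;
\item[(ii)] the set $\{u_k>0\}$ is an interval $I_k$ with $0$ in its interior;
\item[(iii)] $\hat F_k$ has a density $r_ku_k$, where $r_k$ is nondecreasing on $I_k$.
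\end{itemize}
An \emph{index} of the ladder is a random variable $L\in\{0,\ldots,n\}$ with $\Pr(L\ge k)=\hat F_k(0)$ for $k\ge1$.
\end{definition*}

Property (i) implies that $F_{k-1}\ge F_k\ge\hat F_k$ and that $u_k$ is bounded.

\begin{lemma}\label{lem:ladder}
If all $y_i\ge0$, then every chain defines a ladder through
$$F_k=G_{x^k,0}(\mu+\cdot),\qquad\hat F_k=G_{K_k}(\mu+\cdot),\qquad u_k=M_{K_k,0}(\mu+\cdot).$$
If $L$ is an index of this ladder, then $x^L$ has the law of the chain.
\end{lemma}

\begin{proof}
Suppose that step $k$ raises coordinate $i$, so that $K_k=(x^{k-1},y_i')=(x^k,y_i)$. Then \eqref{eq:exchange} gives (i), with $a_k=y_i'/(n+1)$ and $b_k=y_i/(n+1)$. Since $K_{k+1}$ arises from $K_k$ by raising one knot, we have $\hat F_k\ge\hat F_{k+1}$, and $u_k\lr u_{k+1}$ by \eqref{eq:lr}. All knots of $(x^0,0)$ are below $\mu$, whence $F_0(0)=1$. Property (ii) holds because $0<\mu<\max K_k$, and (iii) is Lemma~\ref{lem:facts}(c). The last claim holds by definition.
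\end{proof}

We now come to the main step. Consider a ladder $(F_k,\hat F_k,u_k,a_k,b_k)$ of length $n$ and a ladder $(H_l,\hat H_l,v_l,a_l',b_l')$ of length $n'$. A \emph{path} is a sequence of unit steps, to the right or upwards, from $(0,0)$ to $(n,n')$. We give a step $e$ the value
$$V(e)=\begin{cases}(\hat F_k*H_l)(0),&\text{if $e$ goes from $(k-1,l)$ to $(k,l)$},\\
(F_k*\hat H_l)(0),&\text{if $e$ goes from $(k,l-1)$ to $(k,l)$},\end{cases}$$
where $(F*H)(0)=\int H(-s)\,dF(s)$. For a function $h$ on the lattice, $\Delta_eh$ denotes its increment over $e$.

\begin{lemma}\label{lem:merge}
Let $L$ and $L'$ be independent indices of the two ladders. There is a random path $\Gamma$ such that, for every function $h$ that is nondecreasing in both arguments,
\begin{equation}\label{eq:merge}
\E h(L,L')\le h(0,0)+\E\sum_{e\in\Gamma}V(e)\,\Delta_eh.
\end{equation}
\end{lemma}

\begin{proof}
For $1\le k\le n$ and $1\le l\le n'$, define
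\begin{equation}\label{eq:psi}
\psi_{k,l}=\frac{\int_0^\infty u_k(s)v_l(-s)\,ds}{\int_{-\infty}^\infty u_k(s)v_l(-s)\,ds}.
\end{equation}
The denominator is positive by (ii). The orderings of the $u_k$ and of the $v_l$ show that $\psi_{k,l}$ is nondecreasing in $k$ and nonincreasing in $l$. Set $\psi_{k,0}=\psi_{n+1,l}=1$ and $\psi_{k,n'+1}=\psi_{0,l}=0$.

Let $U$ be uniform on $(0,1)$. Let $\Gamma$ take its $l$th vertical step before its $k$th horizontal step if and only if $U<\psi_{k,l}$. By the monotonicity of $\psi$, this defines a path. It contains the horizontal step into $(k,l)$ with probability $\psi_{k,l}-\psi_{k,l+1}$, and the vertical step into $(k,l)$ with probability $\psi_{k+1,l}-\psi_{k,l}$.

We first rewrite the left side of \eqref{eq:merge} as a sum over steps. Put $\hat H_0=H_0$ and $\hat H_{n'+1}=0$, and similarly $\hat F_0=F_0$ and $\hat F_{n+1}=0$. Define
\begin{align*}
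\Theta_{k,l}&=\int\hat H_l(-s)\,(\psi_{k,l}-1_{s>0})\,d\hat F_k(s),&&1\le k\le n,\quad0\le l\le n'+1,\\
\Xi_{k,l}&=\int\hat F_k(-t)\,(1-\psi_{k,l}-1_{t>0})\,d\hat H_l(t),&&0\le k\le n+1,\quad1\le l\le n'.
\end{align*}
Because $F_0(0)=H_0(0)=1$, the boundary values are $\Theta_{k,0}=\hat F_k(0)$ and $\Xi_{0,l}=\hat H_l(0)$, while $\Theta_{k,n'+1}=\Xi_{n+1,l}=0$. For $1\le k\le n$ and $1\le l\le n'$, let $A\sim\hat F_k$ and $B\sim\hat H_l$ be independent. Then
\begin{align*}
\Theta_{k,l}+\Xi_{k,l}&=\Pr(A+B\le0)-\Pr(A+B\le0,A>0)-\Pr(A+B\le0,B>0)\\
&=\hat F_k(0)\hat H_l(0).
\end{align*}
Let $\Delta_1$ and $\Delta_2$ denote backward differences in the two arguments. We have
$$\E h(L,L')=h(0,0)+\sum_{k\ge1}\hat F_k(0)\Delta_1h(k,0)+\sum_{l\ge1}\hat H_l(0)\Delta_2h(0,l)+\sum_{k,l\ge1}\hat F_k(0)\hat H_l(0)\Delta_1\Delta_2h(k,l).$$
Substituting the preceding identities and summing by parts gives
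\begin{align*}
\E h(L,L')=h(0,0)&+\sum_{k=1}^n\sum_{l=0}^{n'}(\Theta_{k,l}-\Theta_{k,l+1})\,\Delta_1h(k,l)\\
&+\sum_{k=0}^n\sum_{l=1}^{n'}(\Xi_{k,l}-\Xi_{k+1,l})\,\Delta_2h(k,l).
\end{align*}
The increments of $h$ are nonnegative, so it suffices to bound the coefficient of each step $e$ by $\Pr(e\in\Gamma)V(e)$. Interchanging the ladders turns $\psi$ into $1-\psi$ and $\Theta$ into $\Xi$. We therefore need only treat horizontal steps, that is, prove
\begin{equation}\label{eq:edge}
\Theta_{k,l}-\Theta_{k,l+1}\le(\psi_{k,l}-\psi_{k,l+1})\int H_l(-s)\,d\hat F_k(s),\qquad1\le k\le n,\quad0\le l\le n'.
\end{equation}

Fix $k$ and $l$, and write $\psi=\psi_{k,l}$ and $\psi_+=\psi_{k,l+1}$, so that $\psi\ge\psi_+$. Let $w=H_l-\hat H_l$ and $w_+=H_l-\hat H_{l+1}$, so that $0\le w\le w_+$. The left side of \eqref{eq:edge} minus the right side equals $\int\zeta\,d\hat F_k$, where
$$\zeta(s)=w_+(-s)\,(\psi_+-1_{s>0})-w(-s)\,(\psi-1_{s>0}).$$
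For $s>0$ we have
$$\zeta(s)=(1-\psi)\,w(-s)-(1-\psi_+)\,w_+(-s)\le0.$$
For $s\le0$ we have
$$\zeta(s)=\psi_+w_+(-s)-\psi\,w(-s).$$
If $l=n'$, then $\psi_+=0$. Hence $\zeta\le0$ everywhere, and \eqref{eq:edge} follows.

Suppose that $l<n'$. By (i), almost everywhere $w_+=a'_{l+1}v_{l+1}$, while $w=b_l'v_l$ if $l\ge1$ and $w=0$ if $l=0$. This has two consequences. First, by \eqref{eq:psi}, both terms of $\zeta$ integrate to zero against $u_k$, so that
\begin{equation}\label{eq:zero}
\int\zeta(s)\,u_k(s)\,ds=0.
\end{equation}
Second, $w\lr w_+$. Outside a null set, if $\zeta$ is positive at some $s\le0$, it is therefore nonnegative at every smaller argument. Together with the sign on $(0,\infty)$, this gives a point $s_0\in[-\infty,0]$ such that $\zeta\ge0$ almost everywhere to the left of $s_0$ and $\zeta\le0$ almost everywhere to its right.

If $s_0\le\inf I_k$, then $\zeta\le0$ almost everywhere on $I_k$, and $\int\zeta\,d\hat F_k\le0$. Otherwise $s_0$ is interior to $I_k$, and (iii) and \eqref{eq:zero} give
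$$\int\zeta\,d\hat F_k=\int\bigl(r_k(s)-r_k(s_0)\bigr)\,\zeta(s)\,u_k(s)\,ds\le0.$$
This proves \eqref{eq:edge}.
\end{proof}

\begin{lemma}\label{lem:valid}
If $L$ and $L'$ are independent indices of two ladders, then $\Pr\bigl((F_L*H_{L'})(0)\le\alpha\bigr)\le\alpha$ for every $\alpha\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\alpha<1$, and let $h(k,l)$ be the indicator of $(F_k*H_l)(0)\le\alpha$. This is nondecreasing in both arguments, and $h(0,0)=0$ because $(F_0*H_0)(0)=1$. Along any path, at most one step $e$ has $\Delta_eh\ne0$. If that step ends at $(k,l)$, then $V(e)\le(F_k*H_l)(0)\le\alpha$, since $\hat F_k\le F_k$ and $\hat H_l\le H_l$. The claim follows from \eqref{eq:merge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under the posterior, $P_jg_j$ has the law of $\sum_iE_iX_{j,i}/(\sum_iE_i+R)$. Here the $E_i$ are standard exponential, $R$ is a standard gamma variable with shape $\nu_j(\X_j)$, and all are independent. Increasing the mass of $\nu_j$ makes this stochastically smaller, and so increases the posterior probability in \eqref{eq:main}. We may thus assume that both masses equal one. The posterior probability is then
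$$\pi=(G_{X_1,0}*G_{X_2,0})(\mu_1+\mu_2).$$

Suppose first that every $X_{j,i}$ takes two values, one on each side of $\mu_j$. By Lemma~\ref{lem:chain}, the law of $(X_1,X_2)$ is a mixture of products of the laws of two chains. Under each such product, Lemma~\ref{lem:ladder} shows that $\pi$ has the law of $(F_L*H_{L'})(0)$, for independent indices of two ladders. Hence $\Pr(\pi\le\alpha)\le\alpha$ by Lemma~\ref{lem:valid}.

Next, a finitely supported law $Q$ with mean $\mu$ and no atom at $\mu$ is a mixture of two-point laws with mean $\mu$. Indeed, give the pair $y<\mu<y'$ the weight $Q\{y\}Q\{y'\}(y'-y)/\int(x-\mu)^+\,dQ(x)$. So the inequality holds whenever the $X_{j,i}$ have laws of this type.

Finally, any law on $[0,\infty)$ with mean $\mu\in(0,\infty)$ is a weak limit of laws on $[0,\infty)$ of this type with the same mean. To see this, take conditional expectations over increasingly fine finite partitions, and split any atom at $\mu$ equally between $\mu\pm\varepsilon$. If $\mu=0$, use the uniform law on $\{0,\varepsilon\}$, whose mean tends to zero. By Fatou's lemma, $\pi$ is upper semicontinuous in $(X_1,X_2,\mu_1+\mu_2)$, so the set $\{\pi<\alpha\}$ is open. The portmanteau theorem now gives $\Pr(\pi<\alpha)\le\alpha$ for all laws and all $\alpha$. Applying this at levels decreasing to $\alpha$ gives \eqref{eq:main}.
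\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:interval}]
If $\underline\theta>\theta_0$, then $\underline\Pi(\theta\le\theta_0\mid Z)<\alpha/2$. This has probability at most $\alpha/2$, by Theorem~\ref{thm:main} applied to $g_1-\min g_1$ and $\max g_2-g_2$. The event $\overline\theta<\theta_0$ is handled in the same way.

For bounded $g_j$ and any fixed base measure, the posterior law of $\sqrt{n_j}(P_jg_j-\PP_jg_j)$ tends almost surely to $N(0,\sigma_j^2)$; see Theorem~1 of \cite{RvdV21}. The two posteriors are independent. Under both $\underline\Pi$ and $\overline\Pi$, the variable
$$\frac{\theta-(\PP_1g_1-\PP_2g_2)}{\sqrt{\sigma_1^2/n_1+\sigma_2^2/n_2}}$$
is therefore a combination of two independent, asymptotically standard normal variables, with coefficients whose squares sum to one. Its law tends to $N(0,1)$, and its quantiles converge accordingly.
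\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
By the separating hyperplane theorem, there are vectors $c_1,c_2$ such that
$$c_1^Tm_1+c_2^Tm_2>c_1^TP_{0,1}f_1+c_2^TP_{0,2}f_2\qquad\text{for all }(m_1,m_2)\in C.$$
Let $z_j$ minimize $c_j^Tf_j$, and set $g_j=c_j^Tf_j-c_j^Tf_j(z_j)$. On the event in the corollary, $\Pi_{z_1,z_2}(P_1g_1+P_2g_2\le\mu_1+\mu_2\mid Z)\le\alpha$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}\label{sec:many}

Let $c_0,c_1,\ldots,c_n>0$ and let $E_1,\ldots,E_n$ be independent standard exponential variables. Let $F_i$ be the distribution function of $-c_0+c_1E_1+\cdots+c_iE_i$. For $i\ge1$, its density $f_i$ is log-concave and positive on $(-c_0,\infty)$, and $F_{i-1}=F_i+c_if_i$. The ratio
$$\frac{f_{i+1}(s)}{f_i(s)}=\E\,\frac{f_i(s-c_{i+1}E_{i+1})}{f_i(s)}$$
is nondecreasing on $(-c_0,\infty)$, by log-concavity. We therefore obtain a ladder with $\hat F_i=F_i$, $u_i=f_i$, $a_i=c_i$ and $b_i=0$. We call it an \emph{exponential ladder}.

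\begin{lemma}\label{lem:exp}
Let $L_1,\ldots,L_r$ be independent indices of exponential ladders $(F^1_i),\ldots,(F^r_i)$. There is a random path $\gamma(0),\gamma(1),\ldots$ of unit steps in the coordinate directions, from the least to the greatest element of the product of the index sets, with the following properties. The convolutions $F^1_{\gamma_1(i)}*\cdots*F^r_{\gamma_r(i)}$ form an exponential ladder. If, given $\gamma$, the variable $L$ is an index of this ladder, then
$$\E h(L_1,\ldots,L_r)\le\E h(\gamma(L))$$
for every coordinatewise nondecreasing $h$.
\end{lemma}

\begin{proof}
Each step of a path adds one independent exponential variable, so the convolutions form an exponential ladder along every path. For $r=1$ there is nothing more to prove. For $r=2$, the value $V(e)$ of a step into $(k,l)$ is $(F^1_k*F^2_l)(0)$. The right side of \eqref{eq:merge} is then exactly $\E h(\Gamma(L))$.

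For larger $r$, apply the result for $r-1$ ladders with $L_r$ held fixed. Then, given the resulting path $\gamma$, apply the case of two ladders to the nondecreasing function $(i,l)\mapsto h(\gamma(i),l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
As before, we may assume that every $\nu_j$ has mass one. For $j\ge2$, let $N_j=n_j\PP_j(A_j)$. The posterior law of $P_j(A_j)$ is $\Beta(N_j,n_j-N_j+1)$, which is that of the $N_j$th order statistic of $n_j$ uniform variables, or the point mass at zero if $N_j=0$. Thus $P_j(A_j)$ has the law of $1-e^{-T_{j,N_j}}$, where
$$T_{j,i}=\sum_{l=1}^i\frac{E_{j,l}}{n_j-l+1}$$
for independent standard exponential variables $E_{j,l}$. With $s_j=-\log(1-p_j)$, we also have $\Pr(N_j\ge i)=\Pr(T_{j,i}\le s_j)$.

Since $\phi_j$ is admissible, there is $\rho_j>0$ such that
$$\phi_j(1-e^{-s})-\phi_j(p_j)\le\rho_j(s-s_j),\qquad s\ge0.$$
The distribution functions $F^j_i$ of $\rho_j(T_{j,i}-s_j)$ form an exponential ladder, and $N_j$ is an index of it. The posterior probability in the theorem is bounded below by
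$$\pi'=\bigl(G_{X_1,0}*F^2_{N_2}*\cdots*F^k_{N_k}\bigr)(\mu_1).$$
It therefore suffices to show that $\Pr(\pi'\le\alpha)\le\alpha$.

By the mixture and approximation arguments in the proof of Theorem~\ref{thm:main}, we may assume that $X_1$ has the law of a chain. Then $G_{X_1,0}(\mu_1+\cdot)$ has the law of $F_L$, for an index $L$ of the ladder of Lemma~\ref{lem:ladder}. Given $L$, the indicator of $\pi'\le\alpha$ is nondecreasing in $(N_2,\ldots,N_k)$. By Lemma~\ref{lem:exp}, $\Pr(\pi'\le\alpha)$ is at most an average of probabilities $\Pr((F_L*H_{L'})(0)\le\alpha)$, where $L'$ is an independent index of an exponential ladder $(H_l)$. Each of these is at most $\alpha$, by Lemma~\ref{lem:valid}.
\end{proof}

The induction works because a path through two exponential ladders is again an exponential ladder. For two ladders from Lemma~\ref{lem:ladder}, the orderings required in the definition of a ladder can fail where the path turns. This is what restricts Theorem~\ref{thm:main} to two samples.

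\subsection{Some facts on Dirichlet means}

We use two classical results. If the knots in $K$ are not all equal, then $M_K$ is the B-spline with these knots \cite{CS}. In particular, it is a polynomial between consecutive knots, positive on $(\min K,\max K)$, and zero outside the closure of this interval. Furthermore, $M_K(s)$ is proportional to the volume of a section of a simplex of dimension $|K|-1$. By Brunn's theorem (see \cite{Gardner}), $M_K^{1/(|K|-2)}$ is therefore concave on that interval if $|K|\ge3$.

The facts below belong to the standard theory of B-splines. We include proofs in the form in which they were used.

\begin{lemma}\label{lem:facts}
Let $K$ and $W$ be nonempty finite multisets of real numbers.
\begin{itemize}
\item[(a)] Equations \eqref{eq:remove} and \eqref{eq:exchange} hold at every $s$ that is not one of the knots involved.
\item[(b)] If $z\le z'$, then $M_{W,z}\lr M_{W,z'}$.
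\item[(c)] If the knots in $K$ are nonnegative and not all equal, then $M_K/M_{K,0}$ is nondecreasing on $(0,\max K)$, apart from its values at the knots.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), translation and reflection reduce \eqref{eq:remove} to the case $z=0<s$. Let $r=|K|$. Adding the knot $0$ multiplies the Dirichlet mean by an independent $\Beta(r,1)$ variable, so
$$G_{K,0}(s)=\int_0^1G_K(s/v)\,rv^{r-1}\,dv=rs^r\int_s^\infty G_K(t)\,t^{-r-1}\,dt.$$
Differentiation gives $sM_{K,0}(s)=r\,(G_{K,0}(s)-G_K(s))$, which is \eqref{eq:remove}. For \eqref{eq:exchange}, apply \eqref{eq:remove} to $(W,z)$ with the extra knot $z'$ and to $(W,z')$ with the extra knot $z$, and subtract.

For (b), let $z<z'$ and $r=|W|$. Write $M_{W,z,z'}=\varphi^r$, where $\varphi$ is concave and positive on the interior $I$ of the support. For $s\in I$ not a knot, let $T_s(y)=\varphi(s)+(y-s)\varphi'(s)$ be the tangent at $s$. Differentiating \eqref{eq:remove} gives
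$$M_{W,z}(s)=\frac r{r+1}\,\varphi(s)^{r-1}\,T_s(z'),\qquad M_{W,z'}(s)=\frac r{r+1}\,\varphi(s)^{r-1}\,T_s(z).$$
Both functions vanish outside the closure of $I$. For two such points $s<t$ in $I$, the tangents $T_s$ and $T_t$ agree at some point of $[s,t]$. Their common value $\tau$ there is positive, since they lie above $\varphi$. Expanding both tangents around that point gives
$$T_s(z')T_t(z)-T_t(z')T_s(z)=\tau\,(z'-z)\bigl(\varphi'(s)-\varphi'(t)\bigr)\ge0.$$
This proves (b).

For (c), let $B=\sum_{z\in K}zD_z$. Weighting the uniform law on the simplex by $|K|D_z$ raises the Dirichlet parameter of $z$ from one to two, which is the same as repeating the knot $z$. Hence $|K|\,\E[D_zf(B)]=\int f\,dG_{K,z}$ for bounded measurable $f$. Summing over $z\in K$ yields
$$M_K=\frac1{|K|}\sum_{z\in K}M_{K,z}.$$
By (b), each ratio $M_{K,z}/M_{K,0}$ is nondecreasing on $(0,\max K)$, and so is their average.
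\end{proof}

\end{document}
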